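\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\fork}{\rightrightarrows}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Liminal And Type I Graph $C^*$-Algebras]{A Short Proof Of The
Characterization Of Liminal And Type I Graph $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ephrem's theorems describing the directed
graphs whose $C^*$-algebras are liminal, and those whose
$C^*$-algebras are Type I. Sinks and infinite emitters are allowed
throughout. The graph conditions are shown to be sufficient by
finding a rank-one projection directly in each irreducible
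representation, and to be necessary by inspecting the
representations on path spaces. The proof uses no ideal theory,
uniqueness theorem, Morita equivalence, desingularization or
groupoid.
\end{abstract}

\maketitle

\section{Introduction}

Let $E=(E^0,E^1,o,t)$ be a directed graph with countably many
vertices and edges, an edge $e$ running from $o(e)$ to $t(e)$. A
vertex is singular if it emits no edges or infinitely many. We write
$E^*$ for the set of finite paths, vertices included, and $E^\infty$
for the set of infinite paths $e_1e_2\ldots$, where
$t(e_i)=o(e_{i+1})$. The algebra $C^*(E)$ is universal for mutually
orthogonal projections $p_v$ $(v\in E^0)$ and partial isometries
$s_e$ $(e\in E^1)$ with mutually orthogonal ranges such that
\begin{enumerate}
\item[(CK1)] $s_e^*s_e=p_{t(e)}$,
\item[(CK2)] $s_es_e^*\leq p_{o(e)}$,
\item[(CK3)] $p_v=\sum_{o(e)=v}s_es_e^*$ whenever $v$ is not singular.
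\end{enumerate}
Putting $s_{e_1\ldots e_n}=s_{e_1}\cdots s_{e_n}$ and $s_v=p_v$, one
obtains from these relations
\begin{equation}\label{span}
C^*(E)=\overline{\operatorname{span}}\,\{s_\mu s_\nu^*:\mu,\nu\in
E^*,\ t(\mu)=t(\nu)\}.
\end{equation}

In \cite[Theorems 5.5 and 7.3]{E} Ephrem determined when $C^*(E)$ is
liminal and when it is Type I. His proofs use the gauge-invariant
ideals and Morita equivalence to treat row-finite graphs without
sinks, and then pass to general graphs by the desingularization of
\cite{Dr}. Deicke, Hong and Szyma\'nski \cite[Theorem 2.1]{DHS} gave
another Type I criterion, in terms of maximal tails. They obtain
sufficiency from the classification of primitive ideals in
\cite{BHRS,HS}, and necessity from the Cuntz-Krieger uniqueness
theorem. Hazlewood \cite{H} treated row-finite graphs through the
path groupoid, for which Clark's theorems \cite{C} turn both
questions into separation properties of the orbit space.

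We prove Ephrem's two theorems for arbitrary $E$ using only
\eqref{span} and textbook facts about irreducible representations.
The closest earlier argument is that of \cite{DHS}, and we share with
it the path space representations and the inductive construction of a
path with infinitely many detours. The saving comes from carrying out
that construction inside a given irreducible representation. It stops
at a rank-one projection, from which the rank of every vertex
projection can be bounded. Thus one proposition gives sufficiency in
both theorems, and no primitive ideal has to be identified. In the
other direction, a limit of diagonal matrix entries takes the place
of the uniqueness theorem. The largest liminal and Type I ideals,
which are also computed in \cite{E}, are not discussed here.

Section 2 fixes notation and introduces chains of forks, which are
the only obstruction to being Type I. Section 3 contains the two
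facts about irreducible representations that we need. The liminal
theorem is deduced in section 4 and the Type I theorem in section 5.

\section{Preliminaries}

All representations are non-zero. A $C^*$-algebra $A$ is
\emph{liminal} if $\pi(A)$ consists of compact operators for every
irreducible representation $\pi$. It is \emph{Type I} if every such
$\pi(A)$ contains all the compact operators; for this it is enough
that $\pi(A)$ contain one non-zero compact operator
\cite[Theorem 2.4.9]{M}. (For the equivalence with the other usual
definitions of Type I, see \cite[Theorem 9.1]{Di}.)

If $\pi$ is irreducible on $\mathcal H$, then $\pi(A)$ is strongly
dense in $B(\mathcal H)$. Hence, for non-zero projections
$P,Q\in\pi(A)$:
\begin{enumerate}
\item[(a)] $P\pi(A)Q\neq\{0\}$;
\item[(b)] if $Q\pi(A)Q$ is commutative, then $Q$ has rank one;
\item[(c)] $\pi(A)Q\mathcal H$ spans a dense subspace of $\mathcal H$.
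\end{enumerate}

\noindent Our notation for graphs is as follows.

\begin{itemize}
\item[-] $v$ \emph{reaches} $w$, written $v\geq w$, if some path,
possibly of length zero, runs from $v$ to $w$.

\item[-] $\lambda^0$ is the set of vertices of a path $\lambda$.

\item[-] $\partial E$ consists of the infinite paths and the finite
paths that end at a singular vertex.

\item[-] For $x,y\in\partial E$, $x\sim y$ means that $x=\mu z$ and
$y=\nu z$ for some $\mu,\nu\in E^*$ and $z\in\partial E$. So infinite
paths are equivalent when they have a common tail, and finite ones
when they have the same terminus. The class of $x$ is $[x]$.

\item[-] $n(v,x)\in\{0,1,\ldots,\infty\}$ is the number of
$y\in[x]$ with $o(y)=v$.

\item[-] An infinite path is \emph{eventually periodic} if it has the
form $\mu\rho\rho\rho\ldots$ with $\mu,\rho\in E^*$.

\item[-] When a representation $\pi$ of $C^*(E)$ is understood,
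$P_v=\pi(p_v)$ and $S_\mu=\pi(s_\mu)$.
\end{itemize}

\begin{definition}
A \emph{fork} from $v$ to $w$ is a pair of paths of positive length
from $v$ to $w$ whose first edges are different. We write $v\fork w$
if there is one. A \emph{chain} is an infinite sequence of vertices,
not necessarily distinct, with $v_1\fork v_2\fork v_3\fork\cdots$.
\end{definition}

Both paths of a fork can be prolonged, so $v\fork w\geq u$ implies
$v\fork u$. Configurations of this kind appear in
\cite[Lemma 3.8]{E}, \cite{DHS} and \cite[Section 3]{ST}.

\begin{lemma}\label{chain}
Suppose $E$ has a chain. Then there are an infinite path $\lambda$,
not eventually periodic, and distinct paths
$\lambda_1,\lambda_2,\ldots\in[\lambda]\setminus\{\lambda\}$ beginning
at $o(\lambda)$, such that $\lambda_n$ and $\lambda$ have the same
first $n-1$ edges.
\end{lemma}

\begin{proof}
Let $(\alpha_k,\beta_k)$ be a fork from $v_k$ to $v_{k+1}$. Each
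sequence of choices $\gamma_k\in\{\alpha_k,\beta_k\}$ gives an
infinite path $\gamma_1\gamma_2\ldots$. Different sequences give
different paths, as one sees at the first $k$ where they disagree.
There are uncountably many sequences and only countably many
eventually periodic paths, so one of these paths, $\lambda$, is not
eventually periodic. Obtain $\lambda_n$ from $\lambda$ by changing
the $n$th choice only.
\end{proof}

\section{Irreducible Representations of Graph $C^*$-Algebras}

The first lemma is known. For infinite paths see the proof of
\cite[Theorem 2.1]{DHS} and \cite{CS}, and for all of $\partial E$
see \cite[Section 3]{RT}. We include the proof.

\begin{lemma}\label{path}
For each $x\in\partial E$ there is an irreducible representation
$\pi_x$ of $C^*(E)$ on $\ell^2([x])$ in which $P_v$ is the projection
onto $\overline{\operatorname{span}}\,\{\delta_y:o(y)=v\}$, and
$S_e\delta_y$ is $\delta_{ey}$ if $o(y)=t(e)$ and $0$ otherwise. In
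particular, $\rank\pi_x(p_v)=n(v,x)$.
\end{lemma}

\begin{proof}
For these operators, $S_\mu S_\mu^*$ projects onto the closed span of
the $\delta_y$ such that $\mu$ is an initial segment of $y$. A path in
$\partial E$ that begins at a non-singular vertex has a first edge.
This gives (CK3), and the other relations are clear.

If $y\in[x]$ is infinite, the projection onto $\mathbb C\delta_y$ is
the strong limit of $S_\mu S_\mu^*$ along the initial segments $\mu$
of $y$. If $y$ is finite, it is
$S_yS_y^*-\sum_{o(e)=t(y)}S_{ye}S_{ye}^*$, the sum converging
strongly. So an operator in the commutant of $\pi_x$ is diagonal.
Since it commutes with $S_\mu$, its entries at $z$ and $\mu z$ agree.
It is therefore a scalar.
\end{proof}

The next proposition is the main step. The first part of its proof
adapts the inductions in \cite[Theorem 2.1]{DHS} and
\cite[Lemma 7.1]{E}, with (a) standing in for the maximal tail
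property.

\begin{proposition}\label{main}
Suppose $E$ has no chain, and let $\pi$ be an irreducible
representation of $A=C^*(E)$ on $\mathcal H$. Then $\pi(A)$ contains a
projection of rank one, and there is $x\in\partial E$ such that
$$\rank P_v\leq n(v,x)\qquad\text{for all }v\in E^0.$$
\end{proposition}

\begin{proof}
Call a finite path $\mu$ \emph{live} if $S_\mu\neq0$. Since
$S_\mu^*S_\mu=P_{t(\mu)}$, this happens exactly when the vertex
$t(\mu)$ is live. The edges and initial segments of a live path are
live, and some vertex is live because $\pi\neq0$.

Say that $v$ \emph{splits} if it emits two live edges $e\neq f$. In
that case (a) and \eqref{span} give $\mu,\nu$ with $t(\mu)=t(\nu)$
and $P_{t(e)}S_\mu S_\nu^*P_{t(f)}\neq0$. Then $(e\mu,f\nu)$ is a
fork from $v$ to a live vertex. If every live vertex reached a vertex
that splits, then from each splitting vertex there would be a fork to
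a splitting vertex, and $E$ would have a chain. So there is a live
vertex $u$ that reaches no splitting vertex.

The live paths beginning at $u$ are therefore the initial segments of
a single path $\lambda$, finite or infinite. For $w\in\lambda^0$ put
$$Q_w=P_w-\sum_{o(e)=w}S_eS_e^*.$$
At most one term of the sum is non-zero, so $Q_w$ is a projection in
$\pi(A)$. Also $Q_w\leq P_w$, and $Q_wS_e=0$ for every edge $e$.

\medskip
\noindent Case I. $Q_w\neq0$ for some $w\in\lambda^0$.

By (CK3), $w$ is singular, so $w\in\partial E$. We have
$S_\nu^*Q_w=0$ unless $\nu=w$. Hence $Q_w\pi(A)Q_w=\mathbb CQ_w$, and
$Q_w$ has rank one by (b). By (c) and \eqref{span}, $\mathcal H$ is
the closed span of the lines $S_\mu Q_w\mathcal H$ with $t(\mu)=w$.
Those with $o(\mu)=v$ have closed span $P_v\mathcal H$, and there are
at most $n(v,w)$ of them. So $x=w$ works.

\medskip
\noindent Case II. $Q_w=0$ for all $w\in\lambda^0$.

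Now each $w\in\lambda^0$ emits exactly one live edge $e$, and
$S_eS_e^*=P_w$. So $\lambda$ is infinite, and each of its vertices
determines the edge that follows it. After moving $u$ along
$\lambda$, we may assume that either $\lambda$ repeats no vertex, or
$\lambda=\alpha\alpha\alpha\ldots$ where the edges of $\alpha$ have
distinct origins. Every initial segment $\mu$ of $\lambda$ satisfies
\begin{equation}\label{unitary}
S_\mu S_\mu^*=P_u,\qquad S_\mu^*S_\mu=P_{t(\mu)}.
\end{equation}

The corner $P_u\pi(A)P_u$ is the closed span of the $S_\mu S_\nu^*$
where $\mu,\nu$ are initial segments of $\lambda$ with the same
terminus. If $\lambda$ repeats no vertex, then $\mu=\nu$ and
$S_\mu S_\nu^*=P_u$. Otherwise $\mu=\alpha^i\rho$ and
$\nu=\alpha^j\rho$ for an initial segment $\rho$ of $\alpha$. Then, by
\eqref{unitary}, $S_\alpha$ is a unitary of the corner and
$S_\mu S_\nu^*$ is its $(i-j)$th power. Either way the corner is
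commutative, so $P_u$ has rank one by (b). By \eqref{unitary}, so
does $P_w$ for every $w\in\lambda^0$.

If $t(\mu)=t(\nu)$ and $S_\mu S_\nu^*P_u\neq0$, then $\nu$ is a live
path from $u$, so $t(\mu)\in\lambda^0$. Hence, by (c), $P_v\mathcal H$
is the closed span of the lines $S_\mu\mathcal H$, where $\mu$ runs
from $v$ to $\lambda^0$. Since
$S_{\mu\rho}\mathcal H\subseteq S_\mu\mathcal H$, we need only those
$\mu$ that stop on first meeting $\lambda^0$. None of these is an
initial segment of another, so continuing them along $\lambda$ gives
distinct members of $[\lambda]$ beginning at $v$. Thus
$\rank P_v\leq n(v,\lambda)$, and $x=\lambda$ works.
\end{proof}

\section{Liminal Graph $C^*$-Algebras}

\begin{definition}[{\cite[Definition 5.1]{E}}]
$E$ satisfies \emph{condition $(M)$} if $n(v,x)<\infty$ for all
$v\in E^0$ and all $x\in\partial E$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.5]{E}}]\label{liminal}
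For any directed graph $E$, the algebra $C^*(E)$ is liminal if and
only if condition $(M)$ holds.
\end{theorem}

\begin{proof}
If $C^*(E)$ is liminal, then each projection $\pi_x(p_v)$ of Lemma
\ref{path} is compact, so its rank $n(v,x)$ is finite.

Conversely, assume $(M)$. By Lemma \ref{chain}, $E$ has no chain. By
Proposition \ref{main}, in any irreducible representation every $P_v$
has finite rank. So does every $S_e=P_{o(e)}S_e$, and the image of
$C^*(E)$ consists of compact operators.
\end{proof}

\section{Type I Graph $C^*$-Algebras}

An edge $e$ \emph{gets back} to a path $\lambda$ if $t(e)$ reaches a
vertex of $\lambda$. A \emph{circuit} is a path $e_1\ldots e_n$,
$n\geq1$, with $t(e_n)=o(e_1)$, and an \emph{exit} of it is an edge
$f$ such that $o(f)=o(e_i)$ and $f\neq e_i$ for some $i$. A circuit is
\emph{terminal} if it has no exit, and \emph{transitory} if it has
exits but none gets back to it. For $\lambda\in E^\infty$, let
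$\mathrm N_\lambda$ be the number of vertices of $\lambda$ that emit
at least two edges getting back to $\lambda$. Ephrem's conditions are:
\begin{enumerate}
\item each circuit of $E$ is terminal or transitory;
\item $\mathrm N_\lambda<\infty$ for each $\lambda\in E^\infty$.
\end{enumerate}

\begin{lemma}\label{conditions}
$E$ satisfies {\rm(1)} and {\rm(2)} if and only if $E$ has no chain.
\end{lemma}

\begin{proof}
A circuit together with an exit that gets back to it gives a fork
from the origin of the exit to itself. Conversely, if
$(\alpha,\beta)$ is a fork from $v$ to $v$, then the first edge of
$\beta$ is an exit of $\alpha$ that gets back. (Taking $\alpha$ as
short as its first edge allows, we see that it makes no difference
whether circuits may revisit vertices.) So (1) fails exactly when
$v\fork v$ for some $v$, and then $v,v,v,\ldots$ is a chain.

Suppose (2) fails for $\lambda$, and let $W$ be the infinite set of
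vertices counted by $\mathrm N_\lambda$. Given $v\in W$, continue two
edges from $v$ until they are back on $\lambda$, and then along
$\lambda$ to a common vertex. As $W$ is infinite, this vertex can be
taken in $W$. So each vertex of $W$ has a fork to a vertex of $W$,
and $E$ has a chain.

Conversely, let $v_1\fork v_2\fork\cdots$ be a chain. If $v_i=v_j$
with $i<j$, then $v_i\fork v_i$ and (1) fails. Otherwise the $v_k$
are distinct, and $\mathrm N_\lambda=\infty$ for any path $\lambda$
through all of them.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.3]{E}}]\label{typeI}
For any directed graph $E$, the algebra $C^*(E)$ is Type I if and
only if {\rm(1)} and {\rm(2)} hold.
\end{theorem}

\begin{proof}
If (1) and (2) hold, then $E$ has no chain, and Proposition
\ref{main} gives a non-zero compact operator in the image of every
irreducible representation.

If (1) or (2) fails, then $E$ has a chain. Take $\lambda$ and
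$\lambda_n$ from Lemma \ref{chain}, and work in the irreducible
representation $\pi_\lambda$. For $y\in[\lambda]$, the number
$\langle S_\mu S_\nu^*\delta_y,\delta_y\rangle$ is $1$ if
$y=\mu z=\nu z$ for some $z$, and $0$ otherwise. Since $y$ is not
eventually periodic, $y=\mu z=\nu z$ forces $\mu=\nu$. So this number
depends only on a fixed finite number of initial edges of $y$.
Therefore
$$\lim_{n\to\infty}\langle
T\delta_{\lambda_n},\delta_{\lambda_n}\rangle=\langle
T\delta_\lambda,\delta_\lambda\rangle$$
for $T=S_\mu S_\nu^*$, and hence, by \eqref{span}, for every
$T\in\pi_\lambda(C^*(E))$. For the projection onto
$\mathbb C\delta_\lambda$ the left side is $0$ and the right side is
$1$. This compact operator is thus missing from
$\pi_\lambda(C^*(E))$, and $C^*(E)$ is not Type I.
\end{proof}

\begin{remark}
In the abstract of \cite{E}, condition (2) takes another form: for
each $\lambda\in E^\infty$, only finitely many $v\in\lambda^0$ have
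$n(v,\lambda)=\infty$. Given (1), the two forms agree. If (2) fails,
there is a chain, and its vertices $v_k$ are distinct by (1). The
path $\lambda$ in the proof of Lemma \ref{chain} then has
$n(v_k,\lambda)=\infty$ for every $k$. If (2) holds and
$\lambda\in E^\infty$, each of the finitely many vertices counted by
$\mathrm N_\lambda$ occurs only finitely often on $\lambda$, since
otherwise it would have a fork to itself. So some tail of $\lambda$
avoids them all, and $n(v,\lambda)=1$ for every $v$ on that tail.
\end{remark}

\end{document}
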